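\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\heta}{\hat\eta}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The circular law with eigenvector weights]{The circular law with eigenvector weights\\ and its sharp rate of convergence}
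\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{eigenvector empirical spectral distribution} (VESD) of a diagonalizable matrix gives each eigenvalue the weight $\av{x,r}\av{l,y}$, where $r,l$ are its right and left eigenvectors and $x,y$ are test vectors. We find its limit and its rate of convergence for $N\times N$ matrices with i.i.d.\ complex entries that have a bounded density and finite moments. For any unit vectors $x,y$ and any regular domain, whose boundary may pass through the spectrum, the VESD of the domain converges to $\av{x,y}$ times its mass under the circular law. The mean absolute error is at most $N^{-1/4+\epsilon}$, and the exponent $1/4$ is sharp. The earlier limit theorem of Erd\H os and Ji applies to test functions that are analytic around the whole spectrum. We also show that the expected VESD converges at rate $N^{-1/2+\epsilon}$ when the boundary is transversal to the unit circle, and that a spectral projection which splits the spectrum has expected Hilbert--Schmidt norm $N^{3/4+o(1)}$.
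\end{abstract}

\maketitle

\section{Introduction and main results}

Matrices with independent entries are the basic model of a large non-normal operator. They appear in the stability theory of complex systems, in open quantum systems and in the analysis of eigenvalue algorithms. The eigenvectors of such a matrix are far from orthogonal. Its functions and spectral projections therefore cannot be understood from the eigenvalues alone.

We consider $N\times N$ matrices $X$ whose entries are independent copies of $N^{-1/2}\chi$, where $\chi$ is a complex random variable with
\begin{equation}\label{moments}
\E\chi=0,\qquad \E\chi^2=0,\qquad \E|\chi|^2=1.
\end{equation}
The empirical distribution of the eigenvalues $\lambda_1,\dots,\lambda_N$ converges to the circular law $\mu_c$, the uniform probability measure on the unit disc \cite{Girko,Bai,TV}. This convergence holds down to almost the scale $N^{-1/2}$ of the eigenvalue spacing \cite{BYY,AEK}, and its rate is studied in \cite{GJ}.

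For Hermitian matrices, a standard way to include the eigenvectors is the \emph{eigenvector empirical spectral distribution} (VESD) of Silverstein \cite{Sil} and Bai, Miao and Pan \cite{BMP}, whose fluctuations are of order $N^{-1/2}$. Its non-Hermitian version is as follows. If $\chi$ has a density, the eigenvalues are almost surely simple. Choose right and left eigenvectors with $Xr_i=\lambda_ir_i$, $l_i^*X=\lambda_il_i^*$ and $\av{l_i,r_j}=\delta_{ij}$. For unit vectors $x,y\in\C^N$ and $\Omega\subset\C$, set
\begin{equation}\label{vesd}
\mu_{x,y}:=\sum_{i=1}^N\av{x,r_i}\av{l_i,y}\,\delta_{\lambda_i},\qquad P_\Omega:=\sum_{\lambda_i\in\Omega}r_il_i^*.
\end{equation}
Then $\mu_{x,y}(\Omega)=\av{x,P_\Omega y}$ is an entry of the spectral projection $P_\Omega$.

It is not clear a priori that $\mu_{x,y}(\Omega)$ stays bounded. The overlaps $\|r_i\|^2\|l_i\|^2$ are of order $N$ in the bulk. This was found for Gaussian entries by Chalker and Mehlig \cite{CM}, refined by Bourgade and Dubach \cite{BD}, and proved for general entries, up to factors $N^\epsilon$, in \cite{CEHS,EJW}. So one expects complex weights of size $N^{-1/2}$ in \eqref{vesd}, and a total variation of order $\sqrt N$. The resolvent does not settle the question directly, because its entries do not concentrate inside the disc. For Gaussian entries they have a heavy-tailed limit law \cite{BBP}.

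The closest earlier result is due to Erd\H os and Ji \cite{EJ}. They proved a central limit theorem for $\Tr f(X)B$, with $B$ deterministic, which in particular gives the limit of $\int f\,\dd\mu_{x,y}$. Their $f$ must be analytic in a neighbourhood of the closed unit disc, so it cannot separate one part of the spectrum from another. As they explain, Girko's formula, which handles non-analytic functions of the eigenvalues, is not available once the eigenvectors enter. To our knowledge, the limit of $\mu_{x,y}(\Omega)$ for a domain that cuts the spectrum was not known for non-Gaussian entries, even without a rate. We identify this limit and find the exponent of the rate.

\subsection{Main results}

We first describe the domains and the entries.

\begin{defn}[Regular domains]\label{regular}
Fix $L>0$. Let $\Omega\subset\{|z|\le3\}$ be an open set bounded by finitely many disjoint piecewise $C^1$ Jordan curves. Let $\Gamma$ be its positively oriented boundary and $\nu$ the arc length measure on $\Gamma$. We call $\Omega$ \emph{$L$-regular} if, for all $w\in\C$ and $h>0$,
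\begin{equation}\label{reg}
\nu\{z:|z-w|\le h\}\le Lh,\qquad \nu\{z:||z|-1|\le h\}\le L\sqrt h.
\end{equation}
We call it \emph{transversal} if the second bound also holds with $Lh$ in place of $L\sqrt h$.
\end{defn}

For example, all rectangles in $\{|z|\le3\}$ are $L$-regular with one absolute constant $L$.

\begin{assm}\label{assm}
The law of $\chi$ does not depend on $N$. It satisfies \eqref{moments}, has finite moments of all orders, and has a bounded density on $\C$.
\end{assm}

\begin{thm}\label{main}
Suppose Assumption \ref{assm} holds, and fix $L,\epsilon>0$. Write
\[
\Delta\equiv\Delta_{x,y}(\Omega):=\mu_{x,y}(\Omega)-\av{x,y}\,\mu_c(\Omega).
\]
For all large $N$, all deterministic unit vectors $x,y$ and all $L$-regular $\Omega$,
\begin{equation}\label{upper}
\E|\Delta|\le N^{-1/4+\epsilon}.
\end{equation}
If $\Omega$ is transversal, then also
\begin{equation}\label{mean}
|\E\Delta|\le N^{-1/2+\epsilon}.
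\end{equation}
Conversely, let $\Omega$ be a fixed $L$-regular domain whose boundary meets the open unit disc. Then for all large $N$,
\begin{equation}\label{lower}
\iint\E|\Delta_{x,y}(\Omega)|\,\dd x\,\dd y\ge N^{-1/4-\epsilon},
\end{equation}
where $\dd x$ and $\dd y$ denote the uniform probability measure on the unit sphere of $\C^N$.
\end{thm}

The theorem also gives the size of the projection.

\begin{cor}\label{cor}
Suppose Assumption \ref{assm} holds, and let $\Omega$ be as in \eqref{lower}. Then
\[
\E\|P_\Omega\|_{\HS}=N^{3/4+o(1)}.
\]
\end{cor}

\begin{proof}
By the Khintchine inequality on the sphere, every matrix $T$ satisfies
\begin{equation}\label{khin}
\iint|\av{x,Ty}|\,\dd x\,\dd y\asymp N^{-1}\|T\|_{\HS}
\end{equation}
with absolute constants. Take $T=P_\Omega-\mu_c(\Omega)I$, and use \eqref{upper}, \eqref{lower} and $\|I\|_{\HS}=\sqrt N$.
\end{proof}

\begin{rem}
Informally, about $\sqrt N$ eigenvalues lie within $N^{-1/2}$ of $\Gamma$. Their weights have size $N^{-1/2}$ and random phases, so they add up to $N^{-1/4}$. Theorem \ref{main} says that the many weights farther from $\Gamma$ cancel almost completely, apart from the limit itself. For Gaussian entries, the same exponent is suggested by integrating the overlap correlation of \cite{CM} over pairs of points on opposite sides of $\Gamma$.
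\end{rem}

\begin{rem}
We assume no symmetry of $\chi$, no further moment matching with the Gaussian law, and no delocalization of $x$ or $y$. Our proof does not cover real or discrete entries. The bound \eqref{upper} is uniform in $\Omega$, but we do not estimate $\E\sup_\Omega|\Delta|$.
\end{rem}

Section \ref{sec_appl} gives two applications. In Section \ref{sec_main} we recall the local laws that we need and deduce Theorem \ref{main} from Theorems \ref{thm_up}--\ref{thm_comp}. The first two of these treat matrices with a Gaussian component. They are the core of the paper and are proved in Section \ref{sec_gauss}. The remaining proofs are in Appendix \ref{sec_supp}.

\section{Applications}\label{sec_appl}

\subsection{The matrix sign function}

Spectral bisection algorithms split a matrix along a line by computing its sign function; see \cite{BGKS}. The norm of the resulting projection measures how close the two invariant subspaces are to each other. Let $\Omega=\{|z|<3,\ \Re z>0\}$. With probability $1-o(1)$ we have $\|X\|<3$, and then $\operatorname{sgn}(X)=2P_\Omega-I$. By \eqref{upper}, Corollary \ref{cor} and Markov's inequality, for deterministic unit vectors $x,y$,
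\[
|\av{x,\operatorname{sgn}(X)y}|\le N^{-1/4+\epsilon},\qquad \|\operatorname{sgn}(X)\|\le\|\operatorname{sgn}(X)\|_{\HS}\le N^{3/4+\epsilon}
\]
with probability $1-o(1)$. In comparison, integrating the norm of the resolvent along $\Gamma$ bounds the operator norm only by $N^{1+\epsilon}$.

\subsection{Averages over a spectral window}

Let $B$ be deterministic with $\|B\|\le1$. Cipolloni and Kudler-Flam \cite{CK} found that eigenstate thermalization fails for non-Hermitian Hamiltonians: a single expectation value $\av{l_i,Br_i}$ need not concentrate. Averaging over a macroscopic window restores concentration. Indeed, apply \eqref{upper} to each term of a singular value decomposition of $B$. This gives
\[
\E\Big|\frac1N\sum_{\lambda_i\in\Omega}\av{l_i,Br_i}-\mu_c(\Omega)\frac{\Tr B}N\Big|\le N^{-1/4+\epsilon}
\]
for every $L$-regular $\Omega$.

\section{Proof of Theorem \ref{main}}\label{sec_main}

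From now on $\epsilon\in(0,1/20)$ is fixed. Constants in $\lesssim$ and $\asymp$ may depend on $\epsilon$, on $L$ and on the law of the entries. We write $B_{xy}:=\av{x,By}$. We also write $\av B:=N^{-1}\Tr B$, for matrices of size $N$ or $2N$.

\subsection{Local laws for the Hermitization}

Let $A=\sum_k\sigma_ku_kv_k^*$ be a singular value decomposition, with $\sigma_1\le\dots\le\sigma_N$. For $\eta>0$ put
\[
Q(\eta):=(A^*A+\eta^2)^{-1},\qquad \wt Q(\eta):=(AA^*+\eta^2)^{-1},\qquad R(\eta):=Q(\eta)A^*,
\]
\[
G(\eta):=\begin{pmatrix}-\ii\eta&A\\A^*&-\ii\eta\end{pmatrix}^{-1}=\begin{pmatrix}\ii\eta\wt Q&R^*\\R&\ii\eta Q\end{pmatrix}.
\]
A subscript $z$ means that $A=X-z$. The block $R$ is a regularization of $A^{-1}$. Note that $|G|=\diag(\wt Q,Q)^{1/2}$ and $\Im G=\eta|G|^2$. The following inequalities follow from the singular value decomposition and the Cauchy--Schwarz inequality:
\begin{align}
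|(A^{-1}-R(\eta))_{xy}|&\le\eta^2\sigma_1^{-1}\big(Q(\eta)_{xx}\wt Q(\eta)_{yy}\big)^{1/2},\label{regerr}\\
|G(\eta)|^2&\le\Big(1+\frac{\omega^2}{\sigma_1^2+\eta^2}\Big)|G(\omega)|^2\qquad(\omega>0),\label{scale}\\
|G(\eta)|&\lesssim I+\sum_{j\ge0:\ 2^j\eta\le1}\Im G(2^j\eta).\label{dyadic}
\end{align}

For $\theta\in[1/2,1]$, a \emph{$\theta$-matrix} is $\sqrt\theta$ times an i.i.d.\ matrix whose entries satisfy \eqref{moments} and have moments of each order bounded uniformly in all parameters. It need not have a density. Let $\rho=\rho_\theta(z,\eta)$ be the unique positive solution of
\begin{equation}\label{dyson}
\frac1\rho=\eta+\theta\rho+\frac{|z|^2}{\eta+\theta\rho},
\end{equation}
and define the block matrices
\[
\Pi_z(\eta):=\rho\begin{pmatrix}\ii&-z/(\eta+\theta\rho)\\-\bar z/(\eta+\theta\rho)&\ii\end{pmatrix},\qquad \mathcal S[B]:=\begin{pmatrix}\av{B_{22}}&0\\0&\av{B_{11}}\end{pmatrix}.
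\]
The function $\eta\rho$ increases with $\eta$. For bounded $z$ and $\eta$ one has \cite{AEK}
\begin{equation}\label{rho}
\rho_1(z,\eta)\asymp\begin{cases}(1-|z|)^{1/2}+\eta^{1/3},&|z|\le1,\\ \eta/(|z|-1+\eta^{2/3}),&|z|\ge1.\end{cases}
\end{equation}
The general case follows from $\rho_\theta(z,\eta)=\theta^{-1/2}\rho_1(\theta^{-1/2}z,\theta^{-1/2}\eta)$.

\begin{defn}[Stochastic domination \cite{EKY}]
An event holds \emph{with high probability} if its complement has probability $O(N^{-D})$ for every fixed $D$. We write $Y\prec Z$, or $Y=O_\prec(Z)$, if for each fixed $\kappa>0$ the bound $|Y|\le N^\kappa Z$ holds with high probability, uniformly in all parameters. We use the same notation for deterministic quantities.
\end{defn}

The next theorem collects known results. They are stated in the literature for $\theta=1$, and the general case follows by scaling. For (a), see \cite{AEK} and \cite[Section 3.1]{CEX}. Part (b) is the two-resolvent bound of Cipolloni, Erd\H os and Xu \cite[Section 3.3]{CEX}. Part (c) is \cite[Theorem 3.3]{CES}, and (d) is from \cite[Section 4]{AEK}.

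\begin{thm}[Local laws]\label{laws}
Let $X$ be a $\theta$-matrix and fix $\kappa>0$. There are constants $c_0>0$ and $c_1=c_1(\kappa)>0$ such that the following hold.

(a) For $|z|\le3$, $N^{-1}\le\eta\lesssim1$ and deterministic unit vectors $x,y\in\C^{2N}$,
\[
\av{\eta Q_z(\eta)}-\rho\prec\frac1{N\eta},\qquad (G_z(\eta)-\Pi_z(\eta))_{xy}\prec\sqrt{\frac\rho{N\eta}}+\frac1{N\eta}.
\]

(b) Let $|z|,|w|\le(1+c_0)\sqrt\theta$ and $\eta,\eta'\le1$. Put $\rho=\rho_\theta(z,\eta)$ and $\rho'=\rho_\theta(w,\eta')$. If $N\eta\rho\ge N^\kappa$ and $N\eta'\rho'\ge N^\kappa$, then
\[
\av{\Im G_z(\eta)\Im G_w(\eta')}\prec\rho\rho'|z-w|^{-2}.
\]

(c) Let $|z|,|w|\le(1-\kappa)\sqrt\theta$, $|z-w|\le c_1$ and $N^{-1+\kappa}\le\eta,\eta'\le1$. For deterministic $B_1,B_2$ of bounded norm,
\[
\av{(G_z(\eta)B_1G_w(\eta')-\Pi_{zw})B_2}\prec N^{-1}\min(\eta,\eta')^{-2},
\]
where $\Pi_{zw}$ solves $\Pi_{zw}=\Pi_z(\eta)(B_1+\theta\mathcal S[\Pi_{zw}])\Pi_w(\eta')$.

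(d) With high probability, $\sigma_1(X-z)\gtrsim(|z|-\sqrt\theta)^{3/2}$ for all $\sqrt\theta+N^{-1/2+\kappa}\le|z|\le3$.
\end{thm}

By Lipschitz continuity and a union bound, these estimates hold simultaneously in the spectral parameters. Together with \eqref{dyadic}, parts (a) and (b) give, in their respective ranges,
\begin{equation}\label{absG}
|G_z(\eta)|_{xx}+\av{|G_z(\eta)|}\prec1,\qquad \av{|G_z(\eta)|\,|G_w(\eta')|}\prec|z-w|^{-2}.
\end{equation}

Below the scale $N^{-1}$ we use the density of the entries. The first part of the next lemma is a simple form of the Wegner estimate; see \cite{EJW} for much more general versions. A proof is in Appendix \ref{app_weg}.

\begin{lem}\label{wegner}
Let $X$ be a $\theta$-matrix such that the entries of $\sqrt NX$ have a bounded density, and let $|z|\le3$. Then for all $\eta>0$,
\begin{equation}\label{weg}
\E\av{Q_z(\eta)}\lesssim N\log(2+\eta^{-1}),\qquad \mathbb P(\sigma_1\le\eta)\lesssim N^2\eta^2\log(2+\eta^{-1}).
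\end{equation}
For $N^{-2}\le\eta\le N^{-1}$ and deterministic unit vectors $x,y$,
\begin{equation}\label{trunc}
\E\big|((X-z)^{-1}-R_z(\eta))_{xy}\big|\prec N\eta.
\end{equation}
\end{lem}

In particular, $\E\sigma_1^{-3/2}\prec N^{3/2}$. Every random variable whose expectation we estimate below thus has $L^{3/2}$ norm at most $N^C$. We may therefore ignore the exceptional events of the relation $\prec$ when we take expectations.

\begin{defn}[Gaussian component]\label{gdiv}
Let $t\in(0,1/2]$ be a constant with $(1+c_0)\sqrt{1-t}\ge1$. Let $X_0$ be a $(1-t)$-matrix. Let $\mathcal B_s$ be an independent matrix of independent complex Brownian motions with $\E|(\mathcal B_s)_{ab}|^2=s$, and put $X_s:=X_0+N^{-1/2}\mathcal B_s$. We say that $X=X_t$ \emph{has a Gaussian component}.
\end{defn}

For $N^{-1/2+\epsilon}\le\delta\le1$, let $\Gamma_\delta:=\{z\in\Gamma:\delta\le1-|z|<2\delta\}$. The following two theorems are proved in Section \ref{sec_gauss}.

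\begin{thm}\label{thm_up}
Suppose $X$ has a Gaussian component, and let
\[
S_\delta:=\int_{\Gamma_\delta}\big((X-z)^{-1}+\bar z\big)_{xy}\,\dd z.
\]
Then $\E S_\delta\prec N^{-1/2}$ and $\E|S_\delta|\prec N^{-1/4+2\epsilon}$, uniformly in $\delta$, in unit vectors $x,y$ and in $L$-regular $\Omega$.
\end{thm}

\begin{thm}\label{thm_low}
Suppose $X$ has a Gaussian component, and let $\Omega$ be as in \eqref{lower}. Then $\E\|P_\Omega\|_{\HS}\ge N^{3/4-\epsilon}$ for large $N$.
\end{thm}

The Gaussian component is removed by a comparison theorem, proved in Appendix \ref{app_comp}.

\begin{thm}\label{thm_comp}
Suppose Assumption \ref{assm} holds. There is a matrix $\wt X$ with a Gaussian component whose error term $\wt\Delta$ satisfies
\[
|\E\Delta-\E\wt\Delta|+\big|\E|\Delta|-\E|\wt\Delta|\big|\prec N^{-1/2+\epsilon},
\]
uniformly in unit vectors $x,y$ and in $L$-regular $\Omega$.
\end{thm}

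\subsection{Convergence rate of the VESD}

Since $\epsilon$ is arbitrary, it is enough to prove Theorem \ref{main} with $\epsilon$ replaced by $C\epsilon$ for an absolute constant $C$.

By \eqref{weg}, $\int\|(X-z)^{-1}\|\,\dd\nu$ is finite almost surely. Hence no eigenvalue lies on $\Gamma$. Let $g(z)=\bar z$ for $|z|\le1$ and $g(z)=1/z$ for $|z|\ge1$. Green's formula gives $\frac1{2\pi\ii}\int_\Gamma g\,\dd z=\mu_c(\Omega)$, so
\begin{equation}\label{contour}
\Delta=-\frac1{2\pi\ii}\int_\Gamma\big((X-z)^{-1}+g(z)\big)_{xy}\,\dd z.
\end{equation}
By Theorem \ref{thm_comp}, we may assume in the next two proofs that $X$ has a Gaussian component.

\begin{proof}[Proof of \eqref{upper} and \eqref{mean}]
We divide $\Gamma$ into three parts. The first is the union of the sets $\Gamma_\delta$ over dyadic $\delta\in[N^{-1/2+\epsilon},1]$. There are $O(\log N)$ of them, and Theorem \ref{thm_up} applies to each.

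The second part consists of the points with $\delta:=|z|-1\ge N^{-1/2+\epsilon}$. Take $\eta=(\delta/N)^{1/2}$. Then $\rho\lesssim(N\delta)^{-1/2}$ by \eqref{rho}. By \eqref{dyson}, the lower left block of $\Pi_z$ equals $-1/z+O(\rho)$. So Theorem \ref{laws}(a) gives
\[
(R_z+1/z)_{xy}\prec(N\delta)^{-1/2},\qquad \eta^2Q_{xx}+\eta^2\wt Q_{yy}\prec N^{-1}.
\]
By \eqref{regerr} and Theorem \ref{laws}(d), replacing $R_z$ by $(X-z)^{-1}$ costs $O_\prec(N^{-1}\delta^{-3/2})$. This is also $O_\prec((N\delta)^{-1/2})$. Summing over dyadic ranges of $\delta$ and using \eqref{reg}, we find that this part contributes $O_\prec(N^{-1/2})$ to \eqref{contour}.

The remaining points satisfy $||z|-1|\le2N^{-1/2+\epsilon}$. Theorem \ref{laws}(a) and \eqref{trunc}, with $\eta=N^{-1}$, show that $\E|((X-z)^{-1})_{xy}|\prec1$. The length of this part is $O(N^{-1/4+\epsilon})$, and it is $O(N^{-1/2+\epsilon})$ if $\Omega$ is transversal. Adding the three parts proves both bounds.
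\end{proof}

\begin{proof}[Proof of \eqref{lower}]
By \eqref{khin}, the left side of \eqref{lower} is at least a constant times $N^{-1}(\E\|P_\Omega\|_{\HS}-\sqrt N)$. Now apply Theorem \ref{thm_low}.
\end{proof}

\section{Proof of Theorems \ref{thm_up} and \ref{thm_low}}\label{sec_gauss}

Let $\Xi$ be an $N\times N$ matrix of independent standard complex Gaussian variables. For a deterministic matrix $A$ and $\tau>0$, define the \emph{averaged inverse}
\[
\Phi_\tau(A):=\E\big(A+\sqrt{\tau/N}\,\Xi\big)^{-1}.
\]
This is a smooth function of $\tau$ and of the real and imaginary parts of $A$. With $X_s$ as in Definition \ref{gdiv}, we always write $\tau=t-s$. Thus $X_s$ is a $(1-\tau)$-matrix, and
\begin{equation}\label{cond}
\Phi_\tau(X_s-z)=\E\big[(X-z)^{-1}\,\big|\,X_{s'},\ s'\le s\big].
\end{equation}
Resolvents with a subscript $z$ now refer to $X_s-z$. We use the scales
\[
\tau_\delta:=N^{-1+\epsilon}/\delta,\qquad \eta_\delta:=\tau_\delta\sqrt\delta,\qquad \omega:=(\tau+\tau_\delta)\sqrt\delta.
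\]
The next lemma expresses that the singular vectors of $X_s-z$ with small singular values are nearly orthogonal for different $z$. It is proved in Appendix \ref{app_bessel}.

\begin{lem}[Bessel inequality]\label{bessel}
Uniformly in $s\in[0,t]$, in $\delta$ and in $L$-regular $\Omega$,
\[
\Big\|\int_{\Gamma_\delta}|G_z(\omega)|\,\dd\nu(z)\Big\|\prec\sqrt{N\delta}.
\]
\end{lem}

\subsection{Sketch of the proof}

Suppose for simplicity that $\delta\asymp1$. The integrand of $S_\delta$ is of order one, so all the gain must come from cancellation along $\Gamma$. We capture this cancellation through the martingale obtained by integrating \eqref{cond} over $\Gamma_\delta$. Its quadratic variation involves the derivative of $\Phi_\tau$.

The derivative of an inverse is a product of two of its entries. In the singular bases of $A$, the Gaussian expectation of such a product vanishes unless the indices are paired. We estimate the paired terms by an exact formula for $\Phi_\tau$. The outcome, Lemma \ref{avinv}, is that $\Phi_\tau$ is as regular as $R(\heta)$, where $\heta$ is of order $\tau$ for $\tau\ge\tau_\delta$. The lemma holds for every $A$ and $\tau$, so it also covers the last part of the flow, which the local laws do not reach.

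Lemma \ref{bessel} then adds up the derivatives at different $z$. The resulting quadratic variation is about $N^{-1}\sqrt N\int\dd\tau/\tau$, which gives the rate $N^{-1/4}$. For the lower bound, we show that the martingale has already reached this size, up to a small power of $N$, when $\tau\asymp\tau_\delta$.

\subsection{The averaged inverse}

Given $A$ and $\tau$, let $\heta$ be the smallest $\eta\ge\sqrt{\tau/N}$ with $\tau\av{Q(\eta)}\le1$. Put
\[
q_k:=(\sigma_k^2+\heta^2)^{-1},\qquad r:=\Big(\sum_kq_k^2\Big)^{-1/2},\qquad b_k:=rq_k,
\]
so that $\sum_kb_k^2=1$. We write $D\Phi_\tau(A)[E]$ for the real directional derivative in the direction $E$.

\begin{lem}\label{avinv}
The following hold with absolute constants, for every $A$ and $\tau>0$. First,
\begin{equation}\label{value}
\Phi_\tau(A)=\sum_k\sigma_kq_k\,(1+O(b_k))\,v_ku_k^*.
\end{equation}
Second, for every $\omega>0$, every matrix $E$ and all vectors $x,y$,
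\begin{equation}\label{grad}
\big|(D\Phi_\tau(A)[E])_{xy}\big|^2\lesssim\|E\|_{A,\omega}^2\,\big(Q(\heta)^{1/2}+\omega Q(\heta)\big)_{xx}\,\wt Q(\heta)_{yy},
\end{equation}
where $\|E\|_{A,\omega}^2:=\Tr E^*\wt Q(\omega)^{1/2}E+\Tr EQ(\omega)^{1/2}E^*$.
\end{lem}

The proof uses a double integral of the kind familiar from correlation kernels of ensembles with a Gaussian component \cite{BP}. We derive it by integrating over a null vector. Related spherical integrals are used in \cite{MO}.

\begin{proof}
By scaling we may take $\tau=N$, and we write $\Phi=\Phi_N$. For unitary $U,V$ we have
\begin{equation}\label{equiv}
\Phi(UAV^*)=V\Phi(A)U^*.
\end{equation}
So we may take $A=\diag(\sigma_k)$. By continuity, we may assume that the $\sigma_k$ are positive and distinct. Choosing $U=V$ diagonal in \eqref{equiv} shows that $\Phi(A)=\diag(\sigma_k\psi_k)$ for some numbers $\psi_k$. Set
\[
a_k:=\sigma_k^2,\qquad \mathcal D(\zeta):=\prod_j(a_j+\zeta),\qquad \mathcal E(\xi,\zeta):=e^{\zeta-\xi}\frac{\mathcal D(\xi)}{\mathcal D(\zeta)}.
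\]

\emph{Step 1: an exact formula.} We claim that for every $c>0$,
\begin{equation}\label{exact}
\psi_k=\frac1{a_k+c}+\int_0^\infty\dd\xi\int_{c+\ii\mathbb R}\frac{\dd\zeta}{2\pi\ii}\,\frac{\mathcal E(\xi,\zeta)}{(\zeta-\xi)(a_k+\xi)(a_k+\zeta)}.
\end{equation}
The order of the $\sigma_j$ plays no role here, so we take $k=1$. Let $\mathcal D_1$ and $\mathcal E_1$ be defined as above without the factor $j=1$.

Let $Z=A+\Xi$, and let $Z'$ consist of its last $N-1$ rows. Let $v$ be a unit vector with $Z'v=0$. Then $Z^{-1}e_1=v/(Zv)_1$. Given $Z'$, we have $(Zv)_1=\sigma_1v_1+\mathfrak g$, where $\mathfrak g$ is a standard complex Gaussian variable. Since $\E(w+\mathfrak g)^{-1}=(1-e^{-|w|^2})/w$, we get
\[
1-a_1\psi_1=\E e^{-a_1p_1},\qquad p_j:=|v_j|^2.
\]

By the Kac--Rice formula, the line spanned by $v$ has density
\[
\pi^{-(N-1)}\exp\Big(-\sum_{j\ge2}a_jp_j\Big)\,\E\big|\det(Z'|_{v^\perp})\big|^2
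\]
with respect to the Fubini--Study volume. Here we used that $Z'v$ and $Z'|_{v^\perp}$ are independent for fixed $v$. The map $v\mapsto p$ sends this volume to $\pi^{N-1}$ times the Lebesgue measure $\dd p=\dd p_2\cdots\dd p_N$ on the simplex.

For a square matrix $B$ and a standard Gaussian matrix $\Xi'$ of the same size, expansion in minors gives $\E|\det(B+\Xi')|^2=\int_0^\infty e^{-\xi}\det(BB^*+\xi)\,\dd\xi$. For $B=\E Z'|_{v^\perp}$, the matrix $BB^*$ has entries $a_i\delta_{ij}-\sigma_i\sigma_jv_i\bar v_j$ with $i,j\ge2$. Therefore
\[
\det(BB^*+\xi)=\mathcal D_1(\xi)\Big(p_1+\sum_{j\ge2}\frac{\xi p_j}{a_j+\xi}\Big).
\]
The Hermite--Genocchi formula gives
\[
\int p_j\,e^{-\sum_ia_ip_i}\,\dd p=\oint\frac{\dd\zeta}{2\pi\ii}\,\frac{e^\zeta}{\mathcal D(\zeta)(a_j+\zeta)},
\]
where the contour lies in $\{\Re\zeta<0\}$ and encloses all the points $-a_i$. Combining these identities, we obtain
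\[
1-a_1\psi_1=\int_0^\infty\dd\xi\oint\frac{\dd\zeta}{2\pi\ii}\,\frac{\mathcal E_1}{a_1+\zeta}\Big(\frac1{a_1+\zeta}+\sum_{j\ge2}\frac\xi{(a_j+\xi)(a_j+\zeta)}\Big).
\]
Next,
\[
(\partial_\xi+\partial_\zeta)\mathcal E_1=(\zeta-\xi)\,\mathcal E_1\sum_{j\ge2}\frac1{(a_j+\xi)(a_j+\zeta)}.
\]
We use this to integrate the sum by parts. The factor $\xi$ removes the boundary term, and $\partial_\xi+\partial_\zeta$ annihilates $\zeta-\xi$. The result is
\[
\psi_1=\frac1{a_1}+\int_0^\infty\dd\xi\oint\frac{\dd\zeta}{2\pi\ii}\,\frac{\mathcal E_1}{(\zeta-\xi)(a_1+\zeta)^2}.
\]
Finally, we deform the contour to $c+\ii\mathbb R$. For $\xi<c$ it crosses the pole $\zeta=\xi$. This adds the term $-\int_0^c(a_1+\xi)^{-2}\,\dd\xi$ and proves \eqref{exact}.

\emph{Step 2: bounds on $\psi_k$.} Choose $c=\heta^2$, and substitute $\xi=c+r\alpha$ and $\zeta=c+\ii r\beta$. Then
\[
q_j(a_j+\xi)=1+b_j\alpha,\qquad q_j(a_j+\zeta)=1+\ii b_j\beta.
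\]
For every set $J$ of at most two indices, we claim that
\begin{equation}\label{kernel}
|\mathcal E(\xi,\zeta)|\prod_{j\in J}\frac1{a_j+\xi}\lesssim\frac{e^{-|\alpha|/2}}{\sqrt{1+\beta^2}}\prod_{j\in J}q_j.
\end{equation}
The dependence on $\beta$ follows from $\prod_j(1+b_j^2\beta^2)\ge1+\beta^2$. For the dependence on $\alpha$, recall that $\sum_jq_j\le1$, with equality unless $c=1$. Hence $e^{c-\xi}\le e\prod_je^{-b_j\alpha}$. For $h\ge-1$,
\[
(1+h)e^{-h}\le\exp\Big(-\frac{h^2}{2(1+|h|)}\Big),
\]
and $e^{-h}$ satisfies the same bound up to a constant. We apply these bounds to $h=b_j\alpha$, using the second one for $j\in J$. Since $b_j\le1$ and $\sum b_j^2=1$, the product is at most a constant times $\exp(-\alpha^2/(2+2|\alpha|))$. This proves \eqref{kernel}.

We have $|\dd\xi\,\dd\zeta/(\zeta-\xi)|=r\,\dd\alpha\,\dd\beta/|\alpha-\ii\beta|$, and the right side of \eqref{kernel} is integrable against $|\alpha-\ii\beta|^{-1}$. Also $|a_j+\zeta|^{-1}\le q_j$. So \eqref{exact} yields
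\begin{equation}\label{psi}
|\psi_k-q_k|\lesssim b_kq_k,\qquad \Big|\frac{\psi_k-\psi_l}{a_k-a_l}\Big|\lesssim q_kq_l,\qquad \Big|\frac{\partial\psi_k}{\partial a_k}\Big|\lesssim q_k^2.
\end{equation}
For the second bound, note that the divided difference of $a\mapsto((a+\xi)(a+\zeta))^{-1}$ is
\[
-\frac{(a_k+\xi)+(a_l+\zeta)}{(a_k+\xi)(a_k+\zeta)(a_l+\xi)(a_l+\zeta)}.
\]
For the third, we differentiate \eqref{exact} with $c$ fixed. The integrand depends on $a_k$ only through $(a_k+\zeta)^{-2}$. The first bound in \eqref{psi} is \eqref{value}.

For $i\ne k$, differentiation in $a_i$ multiplies the integrand by $(\zeta-\xi)/((a_i+\xi)(a_i+\zeta))$. Hence
\[
\Big|\frac{\partial\psi_k}{\partial a_i}\Big|\lesssim r^2q_i^2q_k^2\int_{\mathbb R}\frac{\dd\beta}{\sqrt{(1+\beta^2)(1+b_k^2\beta^2)}}\lesssim b_ib_kq_iq_k\log(2/b_k).
\]
Using $\sigma_j\le q_j^{-1/2}$ and $q_i=q_kb_i/b_k$, we conclude that
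\begin{equation}\label{cross}
\sigma_i\sigma_k\Big|\frac{\partial\psi_k}{\partial a_i}\Big|\lesssim q_kb_i^{3/2}b_k^{1/2}\log(2/b_k)\lesssim q_kb_i^{3/2}.
\end{equation}

\emph{Step 3: the derivative.} Let $F:=D\Phi(A)[E]$. Off-diagonal directions and imaginary diagonal directions are tangent to the orbit $\{UAV^*\}$. Real diagonal directions change the $\sigma_k$. Differentiating \eqref{equiv}, we therefore get, for $k\ne l$,
\begin{align*}
F_{kl}&=\sigma_k\sigma_l\frac{\psi_k-\psi_l}{a_k-a_l}E_{kl}+\frac{a_k\psi_k-a_l\psi_l}{a_k-a_l}\overline{E_{lk}},\\
F_{kk}&=\psi_k\overline{E_{kk}}+2\sum_i\sigma_i\sigma_k\frac{\partial\psi_k}{\partial a_i}\Re E_{ii}.
\end{align*}
The coefficient of $\overline{E_{lk}}$ is symmetric in $k,l$. By \eqref{psi} it equals $\psi_l+O(a_kq_kq_l)=O(q_l)$, so it is $O(\sqrt{q_kq_l})$. Thus \eqref{psi} and \eqref{cross} give
\begin{equation}\label{twoterms}
|F_{xy}|\lesssim\sum_{k,l}|x_k||y_l|\sqrt{q_kq_l}\,(|E_{kl}|+|E_{lk}|)+\sum_k|x_k||y_k|q_k\sum_ib_i^{3/2}|E_{ii}|.
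\end{equation}
Observe that
\[
\|E\|_{A,\omega}^2\asymp\sum_{k,l}\frac{|E_{kl}|^2+|E_{lk}|^2}{\sigma_k+\omega},\qquad (\sigma_k+\omega)q_k\le q_k^{1/2}+\omega q_k.
\]
By the Cauchy--Schwarz inequality, the first term of \eqref{twoterms} satisfies \eqref{grad}. For the second term, use $b_i\sigma_i\le\sqrt r\le q_k^{-1/2}$ and $\sum b_i^2=1$. These give, for every $k$,
\[
\sum_ib_i^{3/2}|E_{ii}|\lesssim\|E\|_{A,\omega}\max_i\big(b_i(\sigma_i+\omega)\big)^{1/2}\le\|E\|_{A,\omega}\big(q_k^{-1/2}+\omega\big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $k$ now completes the proof.
\end{proof}

We next locate $\heta$ for $A=X_s-z$. Write $d_z:=1-|z|^2$.

\begin{lem}\label{locate}
For $z\in\Gamma_\delta$ and $\tau_\delta\le\tau\le t$,
\[
\frac{\heta}{\tau\sqrt{d_z}}-1\prec\frac1{N\tau\delta}+\frac1{N\delta^2}.
\]
In particular, $\heta\asymp\omega$ with high probability.
\end{lem}

\begin{proof}
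Let $\theta=1-\tau$. For $T>\max(0,\tau-d_z)$, equation \eqref{dyson} is solved by
\begin{equation}\label{param}
\eta=\eta(T):=\frac{T\sqrt{d_z+T-\tau}}{1+T-\tau},\qquad \rho=\frac{\eta(T)}T.
\end{equation}
Fix $0<\kappa<\epsilon$, and put $h:=N^\kappa/(N\tau\delta)$ and $T_\pm:=\tau(1\pm h)$. Since $d_z\asymp\delta$ and $h+h\tau/\delta=o(1)$, we have
\[
\eta(T_\pm)=\tau\sqrt{d_z}\,\big(1+O(h+h\tau/\delta)\big)>\sqrt{\tau/N}.
\]
By Theorem \ref{laws}(a),
\[
\tau\av{Q_z(\eta(T_\pm))}=(1\pm h)^{-1}+O_\prec\big((N\tau\delta)^{-1}\big).
\]
With high probability this is less than $1$ for $T_+$ and greater than $1$ for $T_-$. Since $\av{Q_z(\eta)}$ decreases in $\eta$, it follows that $\eta(T_-)\le\heta\le\eta(T_+)$.
\end{proof}

\subsection{The martingale estimate}

\begin{proof}[Proof of Theorem \ref{thm_up}]
By \eqref{cond}, the process
\[
M_s:=\int_{\Gamma_\delta}\big(\Phi_\tau(X_s-z)+\bar z\big)_{xy}\,\dd z
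\]
is a martingale with terminal value $S_\delta$. Let $\tau_0:=N^{-20}$. By \eqref{value}, $\|\Phi_\tau\|\lesssim\sqrt{N/\tau}$, so $M_s$ is bounded for $s\le t-\tau_0$. It suffices to prove
\begin{equation}\label{three}
M_0\prec N^{-1/2},\qquad \E|M_{t-\tau_0}-M_0|^2\prec N^{-1/2+3\epsilon},\qquad \E|S_\delta-M_{t-\tau_0}|\prec N^{-1}.
\end{equation}

We begin with a bound used throughout. Equation \eqref{dyson} shows that
\begin{equation}\label{char}
\rho_{1-\tau}\big(z,\eta+\tau\rho_1(z,\eta)\big)=\rho_1(z,\eta).
\end{equation}
Since $\eta_\delta\le\delta^{3/2}$, we have $\rho_1(z,\eta_\delta)\asymp\sqrt\delta$ and $\eta_\delta+\tau\rho_1(z,\eta_\delta)\asymp\omega$ on $\Gamma_\delta$. Theorem \ref{laws}(a) therefore gives
\begin{equation}\label{Qomega}
Q_z(\omega)_{xx}+\wt Q_z(\omega)_{yy}\prec\frac{\sqrt\delta}\omega=\frac1{\tau+\tau_\delta}.
\end{equation}

\emph{The initial value.} Let $s=0$ and $\eta_0:=t\sqrt{d_z}$. By \eqref{param}, $\rho=\sqrt{d_z}$ at $\eta_0$, so the lower left block of $\Pi_z(\eta_0)$ is exactly $-\bar z$. Hence $(R_z(\eta_0)+\bar z)_{xy}\prec N^{-1/2}$.

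By Lemma \ref{locate}, with high probability $\heta\asymp\eta_0\asymp\sqrt\delta$ and $t\av{Q_z(\heta)}=1$. The latter implies $r\le tN^{-1/2}$. By \eqref{value} and Lemma \ref{locate}, the coefficient of $v_ku_k^*$ in $\Phi_t(X_0-z)-R_z(\eta_0)$ is at most a constant times
\[
\big(r+|\heta^2-\eta_0^2|\big)q_k^{3/2}\prec\Big(\frac1{\sqrt N}+\frac1{N\delta}\Big)\frac{q_k}{\sqrt\delta}\lesssim\frac{q_k}{\sqrt{N\delta}}.
\]
By the Cauchy--Schwarz inequality and \eqref{Qomega}, the integrand of $M_0$ is $O_\prec((N\delta)^{-1/2})$. Since $\nu(\Gamma_\delta)\lesssim\sqrt\delta$, the first bound in \eqref{three} follows.

\emph{The quadratic variation.} Define
\[
\Theta_z(\tau):=\big(Q_z(\heta)^{1/2}+\omega Q_z(\heta)\big)_{xx}\,\wt Q_z(\heta)_{yy}.
\]
We claim that
\begin{equation}\label{Theta}
\E\Theta_z(\tau)\prec\frac{N^{3\epsilon}}{\tau\sqrt\delta}\qquad(\tau_0\le\tau\le t).
\end{equation}
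For $\tau\ge\tau_\delta$, Lemma \ref{locate}, \eqref{absG} and \eqref{Qomega} give $\Theta_z\prec1/\tau$.

Now let $\tau\le\tau_\delta$, so that $\omega\asymp\eta_\delta$. We use \eqref{scale}, the inequality $(\sigma_1^2+\heta^2)^{-1}\le N\av{Q_z(\heta)}$, and $N\omega^2/\tau_\delta\asymp N^\epsilon$. With \eqref{Qomega} and the definition of $\heta$, they give
\[
Q_z(\heta)_{xx}+\wt Q_z(\heta)_{yy}\prec\tau_\delta^{-1}+N^\epsilon\av{Q_z(\heta)}\le2N^\epsilon/\tau.
\]
Considering separately the cases $\sigma_k^2+\heta^2\ge\omega^2$ and $\sigma_k^2+\heta^2<\omega^2$, we also see that
\[
Q_z(\heta)^{1/2}\le\sqrt2\,Q_z(\omega)^{1/2}+\omega Q_z(\heta).
\]
Thus $\Theta_z\prec(1+N^\epsilon\eta_\delta\av{Q_z(\heta)})N^\epsilon/\tau$. Here $s\ge t/2$, so the entries of $\sqrt NX_s$ have a bounded density. Since $\heta\ge\sqrt{\tau_0/N}$, \eqref{weg} gives $\E\av{Q_z(\heta)}\prec N$. Together with $N\eta_\delta=N^\epsilon/\sqrt\delta$, this proves \eqref{Theta}.

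By Lemma \ref{bessel}, simultaneously for all matrices $E$,
\begin{equation}\label{frame}
\int_{\Gamma_\delta}\|E\|_{X_s-z,\omega}^2\,\dd\nu(z)\prec\sqrt{N\delta}\,\|E\|_{\HS}^2.
\end{equation}
We apply It\^o's isometry, then \eqref{grad} and the Cauchy--Schwarz inequality in $z$, and then \eqref{frame} and \eqref{Theta}:
\begin{align*}
\E|M_{t-\tau_0}-M_0|^2&\le\frac1N\int_{\tau_0}^t\E\sup_{\|E\|_{\HS}=1}\Big|\int_{\Gamma_\delta}(D\Phi_\tau(X_s-z)[E])_{xy}\,\dd z\Big|^2\dd\tau\\
&\prec\frac{\sqrt{N\delta}}N\int_{\tau_0}^t\frac{N^{3\epsilon}}{\tau\sqrt\delta}\,\dd\tau\prec N^{-1/2+3\epsilon}.
\end{align*}
This is the second bound in \eqref{three}.

\emph{The last increment.} Let $s=t-\tau_0$, $A=X_s-z$ and $A'=X_t-z$. Interpolating between the triangle inequality and the resolvent identity, we get
\[
\|A'^{-1}-A^{-1}\|\le\big(\|A^{-1}\|+\|A'^{-1}\|\big)^{5/4}\|A'-A\|^{1/4}.
\]
By H\"older's inequality and \eqref{weg}, the expectation of the right side is $O_\prec(N^{5/4}\tau_0^{1/8})$. By \eqref{cond},
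\[
\E\|A'^{-1}-\Phi_{\tau_0}(A)\|\le2\,\E\|A'^{-1}-A^{-1}\|\prec N^{-1}.
\]
Integration over $\Gamma_\delta$ gives the last bound in \eqref{three}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm_low}]
Constants may now depend on $\Omega$. Choose a closed subarc $\gamma$ of positive length in the interior of a $C^1$ piece of $\Gamma$, and a dyadic constant $\delta_0>0$, such that $|w|\le1-2\delta_0$ on $\gamma$. Let $\Gamma':=\Gamma\cap\{|z|\le1-\delta_0\}$. This is the union of finitely many sets $\Gamma_\delta$.

Take $\tau=\tau_{\delta_0}\asymp N^{-1+\epsilon}$ and $\theta=1-\tau$. For $z\in\Gamma'$, abbreviate $R_z:=R_z(\tau\sqrt{d_z})$. Define
\[
\mathcal M:=\int_\Gamma\Phi_\tau(X_s-z)\,\dd z,\qquad W:=\int_\gamma R_w\,\dd w.
\]
By \eqref{cond} and Jensen's inequality, $\E\|\mathcal M\|_{\HS}\le2\pi\,\E\|P_\Omega\|_{\HS}$. We will show that, with probability $1-o(1)$,
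\begin{equation}\label{test}
\av{WW^*}\lesssim\tau^{-1/2},\qquad \Re\av{\mathcal MW^*}\gtrsim\tau^{-1/2}.
\end{equation}
Then $\|\mathcal M\|_{\HS}\gtrsim\sqrt N\tau^{-1/4}\asymp N^{3/4-\epsilon/4}$ on this event, which proves the theorem.

We will use an elementary inequality. Suppose that $B=\sum_ke_kv_ku_k^*$ in the singular bases of $X_s-z$, with $|e_k|\le(\sigma_k^2+\eta^2)^{-1/2}$. Expanding the trace in singular vectors and using $2|ab|\le|a|^2+|b|^2$, we get
\begin{equation}\label{pair}
|\av{BR_w(\eta')^*}|\le\av{|G_z(\eta)|\,|G_w(\eta')|}.
\end{equation}

\emph{The main term.} Apply Theorem \ref{laws}(c) with $B_1=\diag(I,0)$ and $B_2=\diag(0,I)$. At $\eta=\tau\sqrt{d_z}$ we have $\rho=\eta+\theta\rho=\sqrt{d_z}$. So the diagonal blocks $y_1,y_2$ of $\Pi_{zw}$ solve
\[
y_1=-\sqrt{d_zd_w}\,(1+\theta y_2)+\theta z\bar wy_1,\qquad y_2=\bar zw(1+\theta y_2)-\theta\sqrt{d_zd_w}\,y_1.
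\]
Solving for $y_2$, we find that for nearby points $z,w\in\Gamma'$,
\begin{equation}\label{RR}
1+\theta\av{R_zR_w^*}=\frac{1-\theta z\bar w}{\theta|z-w|^2+\tau^2+\theta\tau(d_z+d_w)}+O_\prec\Big(\frac1{N\tau^2}\Big).
\end{equation}

We integrate $\av{R_zR_w^*}\,\dd z\,\dd\bar w$ over $\Gamma'\times\gamma$, and split the integral at $|z-w|=\ell:=N^{\epsilon/4}\sqrt\tau$. For $|z-w|\le\ell$, both $1-\theta z\bar w$ and $\dd z\,\dd\bar w$ have argument $o(1)$. The fraction in \eqref{RR} has modulus comparable to $(|z-w|^2+\tau)^{-1}$. Its integral therefore has real part and modulus comparable to $\tau^{-1/2}$. The other terms in \eqref{RR} contribute $O_\prec(\ell/(N\tau^2))$. The region $|z-w|>\ell$ contributes $O_\prec(1/\ell)$, by \eqref{pair} and \eqref{absG}. Both errors are $O_\prec(N^{-\epsilon/4}\tau^{-1/2})$.

The same computation applies to $\gamma\times\gamma$. Thus, with high probability,
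\[
\av{WW^*}\asymp\tau^{-1/2},\qquad \Re\int_{\Gamma'}\av{R_zW^*}\,\dd z\asymp\tau^{-1/2}.
\]

\emph{The error on $\Gamma'$.} By \eqref{value} and Lemma \ref{locate},
\[
\Phi_\tau(X_s-z)-R_z=\sum_ke_kv_ku_k^*,\qquad e_k\prec(b_k+N^{-\epsilon})q_k^{1/2}.
\]
Here $\heta\asymp\omega\asymp\tau$. By $\sum b_k^2=1$ and \eqref{absG},
\[
\sum_k|e_k|^2(\sigma_k+\omega)\prec\tau^{-1}+N^{1-2\epsilon}\lesssim N^{1-\epsilon}.
\]
Hence $|\Tr(\Phi_\tau(X_s-z)-R_z)E|^2\prec N^{1-\epsilon}\|E\|_{X_s-z,\omega}^2$, simultaneously for all $E$. By \eqref{frame} and duality,
\[
\Big\|\int_{\Gamma'}(\Phi_\tau(X_s-z)-R_z)\,\dd z\Big\|_{\HS}^2\prec N^{3/2-\epsilon}\asymp N^{-\epsilon/2}\cdot N\tau^{-1/2}.
\]
This term therefore contributes $O_\prec(N^{-\epsilon/4}\tau^{-1/2})$ to $\av{\mathcal MW^*}$.

\emph{The rest of $\Gamma$.} Let $z\in\Gamma\setminus\Gamma'$ and $w\in\gamma$, so that $|z-w|\ge\delta_0$. The coefficients in \eqref{value} are $O(1/\sigma_k)$. By \eqref{pair} and \eqref{absG},
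\[
\av{\Phi_\tau(X_s-z)R_w^*}\prec1+\eta/\sigma_1(X_s-z)
\]
whenever $(z,\eta)$ is in the range of Theorem \ref{laws}(b). We distinguish three cases.

If $|z|\le1+N^{-1/2+\epsilon}$, then $\eta=N^{-2/3}$ is in this range by \eqref{rho}. By \eqref{weg}, the right side has expectation $O_\prec(N^{1/3})$. If $1+N^{-1/2+\epsilon}\le|z|\le1+c_0/2$, we take $\eta=(|z|-1)^{3/2}$. The right side is then bounded with high probability, by Theorem \ref{laws}(d). For larger $|z|$, Theorem \ref{laws}(d) gives $\|\Phi_\tau(X_s-z)\|\prec1$, so the left side is $O_\prec(1)$ by \eqref{absG}.

By Markov's inequality, $\Gamma\setminus\Gamma'$ contributes at most $N^{2/5}=o(\tau^{-1/2})$ to $|\av{\mathcal MW^*}|$, with probability $1-o(1)$. This completes the proof of \eqref{test}.
\end{proof}

\appendix
\section{Supplementary proofs}\label{sec_supp}

\subsection{Proof of Lemma \ref{wegner}}\label{app_weg}

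Let $A=X-z$. The number $1/\wt Q(\eta)_{aa}$ is the squared distance from the $a$-th row of $(A,\eta I)$ to the span of the other rows. Choose a unit vector $v$ that depends only on the other rows of $A$ and is annihilated by them. Then
\[
\wt Q(\eta)_{aa}\le\big(\eta^2+|(Av)_a|^2\big)^{-1}.
\]
Bobkov and Chistyakov \cite{BC} proved the following. If independent planar random variables have densities bounded by $m_j$, then their sum has a density bounded by $e/\sum_jm_j^{-1}$. So the conditional density of $(Av)_a$, given the other rows, is $O(N)$. Integrating over $\C$ gives the first bound in \eqref{weg}, since $\av Q=\av{\wt Q}$. The second bound follows from $\mathbf 1(\sigma_1\le\eta)\le2N\eta^2\av{Q(\eta)}$.

For $\eta\le N^{-1}$, put
\begin{equation}\label{lambda}
\Lambda_z:=\Big(1+\frac1{N^2(\sigma_1^2+\eta^2)}\Big)^{1/2}.
\end{equation}
Theorem \ref{laws}(a) gives $G(N^{-1})_{xy}\prec1$. Hence $(|G(N^{-1})|^2)_{xx}\prec N$. By \eqref{scale} and the resolvent identity between $G(\eta)$ and $G(N^{-1})$, we obtain
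\begin{equation}\label{small}
(|G(\eta)|^2)_{xx}\prec N\Lambda_z^2,\qquad G(\eta)_{xy}\prec\Lambda_z.
\end{equation}
So the right side of \eqref{regerr} is $O_\prec(N\eta^2\Lambda_z^2/\sigma_1)$. By \eqref{weg},
\[
\E\sigma_1^{-1}\prec N,\qquad \E\,\sigma_1^{-1}(\sigma_1^2+\eta^2)^{-1}\prec N^2/\eta.
\]
These bounds prove \eqref{trunc}. \qed

\subsection{Proof of Lemma \ref{bessel}}\label{app_bessel}

We follow the resolvent along characteristics, as in \cite{vSW,CES,CEX}. The quantity that we follow is the matrix-valued integral over $z$.

Fix $\eta\in[\eta_\delta,1]$. For $z\in\Gamma_\delta$, put
\[
\rho_z:=\rho_1(z,\eta)\asymp\varrho:=\sqrt\delta+\eta^{1/3},\qquad \eta_z(s):=\eta+\tau\rho_z\asymp\eta_s:=\eta+\tau\varrho.
\]
By \eqref{char}, $\rho_{1-\tau}(z,\eta_z(s))=\rho_z$. Write $G_z:=G_z(\eta_z(s))$ for the resolvent at time $s$, and set
\[
K_s:=\int_{\Gamma_\delta}\Im G_z\,\dd\nu(z)\ge0.
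\]
It suffices to show that $\|K_s\|\prec\sqrt{N\delta}$ uniformly in $\eta$. Indeed, let $\eta$ run through the values $2^j\eta_\delta\le1$. The numbers $\eta_z(s)$ then start at order $\omega$ and end at order one, and consecutive ones are comparable. As in \eqref{dyadic}, $|G_z(\omega)|$ is at most a constant times $I$ plus the sum of the corresponding matrices $\Im G_z$.

Let $H_s$ be the Hermitian matrix with off-diagonal blocks $X_s$ and $X_s^*$. Since $\dd H\,B\,\dd H=\mathcal S[B]\,\dd s$, It\^o's formula gives
\[
\dd G_z=-G_z\,\dd H\,G_z+\ii\big(\av{\eta_z(s)Q_z}-\rho_z\big)G_z^2\,\dd s.
\]
We have $\pm\Re G_z^2\le|G_z|^2=\Im G_z/\eta_z(s)$. By Theorem \ref{laws}(a), the drift of $K_s$ is at most $O_\prec(N^{-1}\eta_s^{-2})K_s$ as a quadratic form.

The martingale part of $\dd K_s$ is $-\Im\dd Z$, where $\dd Z:=\int_{\Gamma_\delta}G_z\,\dd H\,G_z\,\dd\nu$. Hence
\[
(\dd K_s)^2\le\tfrac12(\dd Z\,\dd Z^*+\dd Z^*\,\dd Z),\qquad \frac{\dd Z\,\dd Z^*}{\dd s}=\iint G_z\,\mathcal S[G_zG_w^*]\,G_w^*\,\dd\nu(z)\,\dd\nu(w).
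\]
The matrices $G_z$ are normal and the $|G_z|$ are block diagonal. So $\|\mathcal S[G_zG_w^*]\|\le\av{|G_z||G_w|}$. The term $\dd Z^*\,\dd Z$ has the same form with $G$ and $G^*$ interchanged. The Schur test now gives
\begin{equation}\label{schur}
\frac{(\dd K_s)^2}{\dd s}\lesssim\Big(\sup_{z\in\Gamma_\delta}\int_{\Gamma_\delta}\av{|G_z||G_w|}\,\dd\nu(w)\Big)\frac{K_s}{\eta_s}.
\end{equation}

To estimate the supremum, expand both factors by \eqref{dyadic}. Terms containing the identity matrix are $O_\prec(1)$. Consider any other term, with parameters $h_1,h_2\gtrsim\eta_s$. Let $h$ be the dyadic scale of $\max(h_1,h_2)$, and put $\varrho_h:=\varrho+h^{1/3}$. By \eqref{rho}, both values of $\rho_{1-\tau}$ are $O(\varrho_h)$. Since $N\eta\varrho\ge N^\epsilon$, parts (a) and (b) of Theorem \ref{laws} give
\[
\av{\Im G_z(h_1)\Im G_w(h_2)}\prec\min\Big(\frac{\varrho_h}h,\frac{\varrho_h^2}{|z-w|^2}\Big).
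\]
By \eqref{reg}, the integral of the right side over $w$ is $O(\varrho_h^{3/2}h^{-1/2})$. So the supremum in \eqref{schur} is $O_\prec(1+\varrho^{3/2}\eta_s^{-1/2})$.

Fix $0<\kappa<\epsilon$. We have shown that at each time, with high probability, the drift is at most $\alpha_sK_s$ and $(\dd K_s)^2\le\beta_sK_s\,\dd s$, where
\[
\alpha_s:=\frac{N^\kappa}{N\eta_s^2},\qquad \beta_s:=N^\kappa\big(\eta_s^{-1}+\varrho^{3/2}\eta_s^{-3/2}\big).
\]
Put $\Upsilon:=N^{2\kappa}\sqrt{N\delta}$. Note that $\dd\eta_s=-\varrho\,\dd s$, $\varrho^{-1}\le\sqrt{N\delta}$ and $\varrho/\eta\lesssim N\delta$. So for large $N$,
\[
\int_0^t\alpha_s\,\dd s\le1,\qquad \int_0^t\beta_s\,\dd s\le CN^\kappa\Big(\frac{\log N}\varrho+\sqrt{\frac\varrho\eta}\Big)\le\Upsilon,\qquad \|K_0\|\le\frac C{t\varrho}\le\Upsilon.
\]

For an integer $p\ge2$, let $f(s):=\E\Tr K_s^p+2N\Upsilon^p$. For $K\ge0$, Hermitian $B$ and $0\le j\le p-2$, we have
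\[
\Tr K^jBK^{p-2-j}B\le\Tr K^{p-2}B^2,\qquad \Upsilon\Tr K^{p-1}\le\Tr K^p+2N\Upsilon^p.
\]
It\^o's formula therefore gives
\[
f'(s)\le\big(p\alpha_s+p^2\beta_s/\Upsilon+1\big)f(s).
\]
The last term absorbs the exceptional events, since all the quantities involved are deterministically bounded by powers of $N$. By Gr\"onwall's inequality, $f(s)\le C_pN\Upsilon^p$. Since $p$ and $\kappa$ are arbitrary, Markov's inequality gives $\|K_s\|\prec\sqrt{N\delta}$. \qed

\subsection{Proof of Theorem \ref{thm_comp}}\label{app_comp}

We use moment matching as in \cite{TV4}, together with the interpolation between entry laws from \cite{KY}. Let $m:=\lceil4/\epsilon\rceil$.

\emph{Construction of $\wt X$.} Associate with a probability measure on $\C=\mathbb R^2$ the vector of its real moments of degrees $1,\dots,m$. Let $\mathcal C$ be the convex set of such vectors for finitely supported measures. The vector of $\chi$ lies in the closure of $\mathcal C$. In fact it lies in the interior. Otherwise a supporting hyperplane would give a non-constant polynomial $P\ge0$ with $\E P(\chi)=0$, which is impossible because $\chi$ has a density.

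Convolution with the complex Gaussian law of variance $t$ acts on these vectors by an affine map. This map tends to the identity as $t\to0$. So for small $t$ there is a finitely supported $\chi_0$ such that $\wt\chi:=\chi_0+\sqrt t\,\mathfrak g$ has the same moments as $\chi$ up to degree $m$. Here $\mathfrak g$ is an independent standard complex Gaussian variable. The matrix $\wt X$ with entry law $N^{-1/2}\wt\chi$ has a Gaussian component.

\emph{A smooth substitute for $|\Delta|$.} Put $h:=N^{-1/2+\epsilon}$ and $\eta:=h/N$. Let $\Delta_*$ be the right side of \eqref{contour} with $R_z(\eta)$ in place of $(X-z)^{-1}$. Define
\[
Y:=1+\frac1N\int_\Gamma\av{Q_z(\eta)}\,\dd\nu,\qquad F:=\big(|\Delta_*|^2+h^2Y^2\big)^{1/2}.
\]
By Lemma \ref{wegner}, both ensembles satisfy $\E|\Delta-\Delta_*|\prec h$ and $\E Y\prec1$. Hence $\E F=\E|\Delta|+O_\prec(h)$ for both. It remains to compare the values of $\E\Delta_*$ and $\E F$ in the two ensembles.

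\emph{Interpolation.} For $p\in[0,1]$, let $X^p$ be the i.i.d.\ matrix whose entry law is the mixture of the two entry laws with weights $1-p$ and $p$. Let $X^{p}_{ab}(w)$ be obtained from $X^p$ by setting the entry $(a,b)$ equal to $w$. With $\chi$ and $\wt\chi$ independent of $X^p$,
\begin{equation}\label{interp}
\frac{\dd}{\dd p}\E F(X^p)=\sum_{a,b}\E\Big[F\big(X^p_{ab}(N^{-1/2}\wt\chi)\big)-F\big(X^p_{ab}(N^{-1/2}\chi)\big)\Big].
\end{equation}

Theorem \ref{laws}(a) applies to $X^p$ and gives $G(N^{-1})_{xy}\prec1$. By the formula for the inverse of a rank two perturbation, this also holds for $X^p_{ab}(w)$, simultaneously for all $|w|\le N^{-1/4}$. The derivation of \eqref{small} used nothing else. So \eqref{small} holds for these matrices too, with $\Lambda_z$ evaluated at the same matrix. By \eqref{lambda},
\[
\Lambda_z\le2/h,\qquad \int_\Gamma\Lambda_z^2\,\dd\nu\lesssim Y.
\]

Let $\partial^k$ be a derivative of order $k\ge1$ in $\Re w$ and $\Im w$. Then $\partial^k(R_z)_{xy}$ is a sum of products of $k+1$ entries of the form $G_{x'y'}$ with deterministic unit vectors $x',y'$. By \eqref{small},
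\[
\partial^k\Delta_*\prec\int_\Gamma\Lambda_z^{k+1}\,\dd\nu\lesssim h^{-k}\cdot hY.
\]
Next, $N^{-1}\av{Q_z}=(2Nh)^{-1}\Im\Tr G_z$. Each term of $\partial^k\Tr G_z$ is a product of one entry of $G_z^2$ and $k-1$ entries of $G_z$. It is $O_\prec(N\Lambda_z^{k+1})$ by \eqref{small}. Therefore
\[
\partial^k(hY)\prec\int_\Gamma\Lambda_z^{k+1}\,\dd\nu\lesssim h^{-k}\cdot hY.
\]
The function $F$ is the Euclidean norm of the vector $(\Delta_*,hY)$, and $hY\le F$. The chain rule thus gives $\partial^kF\prec h^{-k}F$. Moreover, $F\prec1/h\le\sqrt N$ by \eqref{small}.

We expand each term of \eqref{interp} in a Taylor series at $w=0$. The terms of degree at most $m$ cancel, because the moments match. The remainder has expectation
\[
O_\prec\big(N^{-(m+1)/2}\,h^{-(m+1)}\sqrt N\big)=O_\prec\big(N^{1/2-(m+1)\epsilon}\big).
\]
Exceptional events are negligible here, because $F\ge h$ and $\|G_z\|\le1/\eta$ bound all the derivatives by powers of $N$. Summing over the $N^2$ pairs $(a,b)$ and integrating over $p$ gives $\E F(\wt X)-\E F(X)\prec N^{-1}$. The same argument applies with $\Delta_*$ in place of $F$. \qed

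\end{document}
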